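# The complete Picard–Fuchs system of complete intersections in an arbitrary projective manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Yau proved that the periods of complete intersections in a manifold $X$ satisfy a "tautological" system of differential equations, which is holonomic when a group acts with finitely many orbits. Without such a group the solution space can be infinite dimensional. Even for homogeneous $X$ there can be solutions that are not periods. We remove both defects. For very ample complete intersections in any projective manifold, we enlarge the Lian–Yau system to a finite system that generates all differential equations of the periods and has exactly the periods as solutions. In high degree we determine the least possible order of such a system.

## 1. Results

### 1.1 Setting

All (co)homology has complex coefficients. Let $X$ be a connected projective manifold of dimension $n$, let $E$ be a vector bundle of rank $s$ with $1\le s<n$, and put $m=n+s$. Let $\mathbb P\to X$ be the bundle of lines in $E^*$, and put
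$$W=H^0(X,E)=H^0(\mathbb P,\mathcal O(1)).$$
**We assume that $\mathcal O(1)$ is very ample.** This holds for $E=L_1\oplus\dots\oplus L_s$ with very ample $L_j$, which is the case of complete intersections.

Choose a basis $w_i$ of $W$ with dual coordinates $a_i$, and put $\sigma=\sigma_a=\sum a_iw_i$. Let $Y_a\subset X$ be the zero set of $\sigma_a$. Let $B\subset W$ be the dense open set where $\sigma_a$ is transverse to the zero section. The affine variety $U_a=\{\sigma_a\ne0\}\subset\mathbb P$ is a $\mathbb C^{s-1}$-bundle over $X\setminus Y_a$, and we identify their homology.

Let $\mathcal D=\mathbb C[a]\langle\partial\rangle$ be the Weyl algebra and put $\theta=\sum a_i\partial_i$. The ring $S=\mathbb C[w]$ acts on every $\mathcal D$-module through $w_i\mapsto\partial_i$.

The complement $Z$ of the zero section of $E^*$ is a smooth closed cone of dimension $m$ in $W^*\setminus0$. Let $I\subset S$ be its ideal and $e$ its Euler vector field. Let $A^p_k$ be the space of regular $p$-forms $\omega$ on $Z$ of weight $k$, meaning $\mathcal L_e\omega=k\omega$. Put $A^p=\bigoplus_{k\ge1}A^p_k$. For $k\geq1$,
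$$A^m_k=H^0(X,K_X\otimes\det E\otimes\operatorname{Sym}^{k-s}E),$$
and contraction with $e$ identifies this space with $H^0(\mathbb P,K_{\mathbb P}(k))$.

Fix **any** nonzero subspace $T\subset H^0(K_X\otimes\det E)=A^m_s$, with basis $\tau_\alpha$. For $a\in B$, adjunction gives forms $R_a(\tau)\in H^0(K_{Y_a})$. Write $\mathcal O_b$ for the holomorphic germs at $b\in W$. A *period* at $b\in B$ is a map
$$T\to\mathcal O_b,\qquad \tau\mapsto\int_\gamma R_a(\tau),\qquad\gamma\in H_{n-s}(Y_b).$$
A *system* is a left submodule of $\mathcal D\otimes T$. Its solutions at $b$ are the linear maps $T\to\mathcal O_b$ that it annihilates. Let $\operatorname{PF}(T)$ be the system of **all** operators annihilating all periods.

For a polynomial vector field $\xi=\sum\xi_i(w)\,\partial/\partial w_i$ tangent to $Z$, put
$$D_\xi=-\sum_i a_i\,\xi_i(\partial)\in\mathcal D .$$

### 1.2 Previous results

Suppose that $E=\bigoplus L_j$, that a group $G$ acts on $X$ and the $L_j$, and that $T$ is $G$-stable. Then $\hat{\mathfrak g}=\mathfrak g\oplus\mathbb C^s$ acts by linear vector fields. The main result of Lian–Yau on differential equations [LY, Theorems 8.8, 8.9] says that the periods are annihilated by
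$$p(\partial)\otimes\tau\quad(p\in I),\qquad D_\xi\otimes\tau-1\otimes\mathcal L_\xi\tau\quad(\xi\in\hat{\mathfrak g}).\tag{1}$$
They take $T$ to be an eigenline or the whole space. Holonomicity is obtained when there are finitely many orbits [LSY].

The strongest later results that I know are the following.

* Huang–Lian–Zhu [HLZ] proved the rank conjecture of [BHLSY]: for $X=G/P$ and $E=K_X^{-1}$, the solution space of (1) at $b$ is $H_n(X\setminus Y_b)$. Thus there are extra solutions unless $H^n_{\rm prim}(X)=0$. They also treat general type hypersurfaces, and give a sheaf-theoretic rank formula for actions with finitely many orbits.
* Huang–Lian–Yau–Yu [HLYY] extended the systems and rank formulas to vector bundles. In the toric case, extra solutions are chain integrals [HLYZ], and the intersection cohomology part is the image of a map of GKZ systems [RS].
* Görlach–Reichelt–Sevenheck–Steiner–Walther [GRSSW] solved the rank problem on $G/P$ for arbitrary ample line bundles and parameters, and constructed mixed Hodge module structures.

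These results need a large group. For example, for anticanonical hypersurfaces in a Fano manifold without vector fields, every function $1/\sigma_a(z)$ with $z\in Z$ solves (1).

For general $X$, the Gauss–Manin module is understood abstractly through the Radon transform (Brylinski [Br]) and through residues (Schnell [Sch]). Individual examples can be computed by D-module algorithms [OT]. I know of no earlier theorem giving generators of $\operatorname{PF}(T)$ for general $X$. Attributions here are from memory.

### 1.3 The new operators

**Syzygy operators.** Choose a finite set $\Xi\ni e$ of homogeneous polynomial vector fields of weight $\ge0$ that are tangent to $Z$ and span every tangent space of $Z$. Such a set always exists: the tangent polynomial fields form a finitely generated graded $S$-module, and they span the tangent space at every smooth point. The fields need not be linear.

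Put
$$\mu=\max_{x\in X}\ \min_{\tau\in T}\operatorname{ord}_x\tau .$$
Thus $\mu=0$ if $T$ has no base points, as in the Calabi–Yau case. For a word $\boldsymbol\xi=(\xi^1,\dots,\xi^r)$ in $\Xi$, possibly empty, put $\mathcal L_{\boldsymbol\xi}=\mathcal L_{\xi^1}\cdots\mathcal L_{\xi^r}$ and $D_{\boldsymbol\xi}=D_{\xi^1}\cdots D_{\xi^r}$. To each relation in $A^m$ we attach an operator:
$$\sum_{|\boldsymbol\xi|\le\mu+1,\ \alpha}p_{\boldsymbol\xi,\alpha}(w)\,\mathcal L_{\boldsymbol\xi}\tau_\alpha=0
\qquad\rightsquigarrow\qquad
\sum p_{\boldsymbol\xi,\alpha}(\partial)\,D_{\boldsymbol\xi}\otimes\tau_\alpha .\tag{2}$$
Let $J$ be the system generated by these operators. By Hilbert's basis theorem, finitely many homogeneous relations suffice. If $\Xi$ contains a basis of $\hat{\mathfrak g}$, the operators (1) are among the operators (2).

**Topological operators.** Put
$$H_E=H^{n+s-1}(X)\big/c_s(E)\,H^{n-s-1}(X).$$
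Let $c\in H^{m-1}(X)$ and let $k$ be large. Lemma 4 constructs $\Theta_c\in\mathbb C[a]\otimes A^m_k$ such that $\iota_e\Theta_c/\sigma^k$ represents $c|_{U_a}$ for every $a\in B$. By §3, we can write $\Theta_c$ as a sum of terms $g(a)p(w)\mathcal L_{\boldsymbol\xi}\tau_\alpha$. Let $P_c$ be the corresponding sum of terms $g(a)p(\partial)D_{\boldsymbol\xi}\otimes\tau_\alpha$.

### 1.4 The theorems

**Theorem A.** *Let $X,E,T$ be as in §1.1. No group action is assumed.*

1. *The system $J$ is independent of $\Xi$, and $(\mathcal D\otimes T)/J$ is regular holonomic. Its solution space at every $b\in W$ is isomorphic to $H_{m-1}(X\setminus Y_b)$.*
2. *If $c^1,\dots,c^\rho$ lift a basis of $H_E$, then*
$$\operatorname{PF}(T)=J+\mathcal DP_{c^1}+\dots+\mathcal DP_{c^\rho},\qquad \operatorname{PF}(T)/J\cong\mathbb C[a]\otimes H_E .$$
3. *The solutions of this finite system at $b\in B$ are exactly the periods. At every $b\in W$, its solution space is isomorphic to $\operatorname{coker}\big(H^{n-s}(X)\to H^{n-s}(Y_b)\big)$.*

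For $X=G/P$ and $E=K_X^{-1}$, take $\Xi$ to be a basis of $\hat{\mathfrak g}$. Then $J$ is the system (1), so the rank theorem of [HLZ] is a special case of part 1. Part 2 supplies the equations missing from it.

**Theorem B (optimal order).** *Let $\mathcal O_X(1)$ be very ample. Let $E=\bigoplus\mathcal O_X(\ell_j)$ with $\ell_j\geq1$, put $\ell=\sum\ell_j$, and take $T=H^0(K_X(\ell))$. Assume that $\ell\ge n+2$ and $\ell+\ell_i-\ell_j\ge n+1$ for all $i,j$.*

1. *$J$ is generated by the following first order operators, in which $\varphi_i,\varphi_{ij}\in T$:*
$$\sum_i\partial_i\otimes\varphi_i,\qquad\text{where }\sum_i w_i\varphi_i=0;$$
$$1\otimes d\eta+\sum_{i,j}a_i\partial_j\otimes\varphi_{ij},\qquad\text{where }\eta\in A^{m-1}_s,\quad dw_i\wedge\eta=\sum_jw_j\varphi_{ij}.$$
2. *Suppose also that $H^q(X,\Omega_X^p(j))=0$ for all $p$, all $q>0$ and all $j\ge\min\ell_i$, as holds for large degrees. Let $r\ge1$. Then $\operatorname{PF}(T)$ is generated by operators of order $\le r$ if and only if $F^{n-r}H_E=H_E$, where $F$ is the Hodge filtration. In particular, order $n$ suffices.*

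**Theorem C (Calabi–Yau case).** *Suppose that $\det E=K_X^{-1}$, so that $T=\mathbb C\tau$, and that $\mathbb P$ is projectively normal. Write $dw_{i_1}\wedge\dots\wedge dw_{i_m}=\Delta_{i_1\dots i_m}\tau$ with $\Delta_{i_1\dots i_m}\in S_n$. Then $J$ is generated by*
$$p(\partial)\quad(p\in I,\ \deg p\le n+1),\qquad\theta+s,\qquad\sum_ia_i\,\Delta_{i\,i_2\dots i_m}(\partial).$$

The method also solves the rank problem for Lian and Yau's own system on $G/P$. The case that I believe is new is general type with $s\ge2$.

**Theorem D.** *Let $X=G/P$ with $G$ semisimple and simply connected. Let $E=\bigoplus L_j$ with each $L_j$ ample, and let $T=H^0(K_X\otimes\det E)\neq0$. The solution space of (1) at any $b=(b_1,\dots,b_s)$ is isomorphic to $H_n\big(X\setminus\bigcup_j\{b_j=0\}\big)$.*

The main new tool is Proposition 3. Lemmas 1, 5 and 6 are forms of known facts, proved here as needed. D-modules built from nonlinear vector fields also occur, for other purposes, in [ES].

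Lian and Yau prove that (1) annihilates the periods for base point free bundles on any compact complex manifold. I do not claim completeness in that generality, and I do not treat the fractional parameters of [GRSSW].

## 2. The Gauss–Manin module

On $A^p[a]=\mathbb C[a]\otimes A^p$, let $\partial_i$ act as $\partial/\partial a_i+w_i$. Let $d$ be the differential along $Z$. Then $\nabla=d+d\sigma\wedge$ is $\mathcal D$-linear. Put
$$\mathcal M=A^m[a]/\nabla A^{m-1}[a].$$
For $\omega\in A^m$ and a tangent field $\xi$ of weight $\geq 0$, we have $\nabla\iota_\xi\omega=\mathcal L_\xi\omega+\xi(\sigma)\omega$. Hence, in $\mathcal M$,
$$[p\,\omega]=p(\partial)[\omega]\quad(p\in S),\qquad[\mathcal L_\xi\omega]=D_\xi[\omega].\tag{3}$$

Give $a_i$ degree $-1$, $\partial_i$ degree $1$, and $A^p_k$ degree $k$. Call a graded $\mathcal D$-module *Eulerian* if $\theta$ acts as $-k$ in degree $k$. It suffices to check this on homogeneous generators. Taking $\xi=e$ in (3) shows that $\mathcal M$ is Eulerian.

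The variety $\mathcal U=\{\sigma\ne0\}\subset\mathbb P\times W$ is affine. Let $\Omega^p_{\rm rel}$ denote its global relative $p$-forms over $W$. The next lemma is a version of the Dwork–Katz comparison; compare [DMSS].

**Lemma 1.** *There is an isomorphism of $\mathcal D$-modules $\mathcal M\cong\Omega^{m-1}_{\rm rel}/d\Omega^{m-2}_{\rm rel}$.*

*Proof.* Define $\lambda:A^p[a]\to\Omega^{p-1}_{\rm rel}$ by
$$\lambda(\omega)=(k-1)!\,\frac{\iota_e\omega}{(-\sigma)^k},\qquad\omega\in A^p_k[a].\tag{4}$$
Differentiating in $a_i$ shows that $\lambda$ is $\mathcal D$-linear. The identities
$$\iota_ed\omega=k\omega-d\iota_e\omega,\qquad \iota_e(d\sigma\wedge\omega)=\sigma\omega-d\sigma\wedge\iota_e\omega$$
give $\lambda\nabla=-d\lambda$.

Every relative form can be written as $\beta/\sigma^k$, with $\beta$ regular of weight $k\ge1$ and $\iota_e\beta=0$. This equals $\iota_e(d\sigma\wedge\beta)/\sigma^{k+1}$. So $\lambda$ is onto in every degree.

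For $\omega\in A^m_k[a]$, the element $\nabla\iota_e\omega=(k+\sigma)\omega$ lies in $\ker\lambda$. Modulo such elements, every element of $A^m[a]$ is congruent to one in a single $A^m_k[a]$. There $\lambda$ is injective, because $e$ has no zeros on $Z$. Hence the kernel of $\lambda$ on $A^m[a]$ lies in $\nabla A^{m-1}[a]$.

Finally, if $\lambda\omega$ is exact, write $\lambda\omega=d\lambda\eta$. Then $\omega+\nabla\eta\in\ker\lambda$, so $[\omega]=0$. ∎

Thus $\mathcal M$ is the degree zero cohomology of the D-module direct image of $\mathcal O_{\mathcal U}$ to $W$. Algebraic direct images preserve regular holonomicity [HTT, Theorem 6.1.5], so **$\mathcal M$ is regular holonomic**.

Let $\mathfrak m_b\subset\mathbb C[a]$ be the ideal of a point $b$. Lemma 1 and Grothendieck's algebraic de Rham theorem give
$$\mathcal M/\mathfrak m_b\mathcal M=H^{m-1}(U_b).$$
Write $u(b)$ for the image of $u\in\mathcal M$ in this space. An $(m-1)$-cycle $\Gamma$ in $U_b$ lies in $U_a$ for all $a$ near $b$. It therefore defines a $\mathcal D$-linear map
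$$\Pi_\Gamma:\mathcal M\to\mathcal O_b,\qquad [\omega]\mapsto\int_\Gamma\lambda(\omega).$$

**Corollary 2.** *For every $b\in W$, the map $\Gamma\mapsto\Pi_\Gamma$ is an isomorphism $H_{m-1}(U_b)\to\operatorname{Hom}_{\mathcal D}(\mathcal M,\mathcal O_b)$.*

*Proof.* Evaluation at $b$ maps the target to $(\mathcal M/\mathfrak m_b\mathcal M)^*$. This map is injective, since the values $f(\partial^\beta u)(b)$ determine the Taylor series of $f(u)$. Its composite with $\Gamma\mapsto\Pi_\Gamma$ is the de Rham isomorphism. ∎

## 3. A presentation criterion

Define $\varepsilon:\mathcal D\otimes T\to\mathcal M$ by $P\otimes\tau\mapsto P[\tau]$.

Say that a set of $p$-forms *spans* if it spans the fibre of $\Omega_Z^p$ at every point. We have $A^p=\bigoplus_{k\ge1}H^0(\mathbb P,\mathcal A^p(k))$, where $\mathcal A^p$ is the vector bundle of invariant $p$-forms. By Serre's theorem, a graded $S$-submodule of $A^p$ that spans contains $A^p_k$ for all large $k$.

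**Proposition 3.** *Let $J'\subset\ker\varepsilon$ be a graded system containing $(\theta+s)\otimes T$, and put $\mathcal Q=(\mathcal D\otimes T)/J'$. Suppose we are given:*

* *a graded $S$-submodule $M\subset A^m$ that contains $T$ and spans;*
* *a degree preserving $S$-linear map $\psi:M\to\mathcal Q$ with $\psi(\tau)=1\otimes\tau$ for $\tau\in T$;*
* *a spanning set of homogeneous forms $\eta\in A^{m-1}$ such that $d\eta$ and all $dw_i\wedge\eta$ lie in $M$, and*
$$\psi(d\eta)+\sum_ia_i\,\psi(dw_i\wedge\eta)=0.\tag{5}$$

*Then $J'=\ker\varepsilon$. Moreover, the classes of elements of $M$ generate $\mathcal M$.*

*Proof.* The module $\mathcal Q$ is Eulerian. In any Eulerian module,
$$u=-\frac1k\sum_ia_i\partial_iu\qquad\text{if }\deg u=k\ge1.\tag{6}$$
Descending induction on the degree gives the following principle.

> $(*)$ A degree preserving $S$-linear map from a module in degrees $\ge1$ to $\mathcal Q$ is zero if it is zero in all large degrees.

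We first extend $\psi$ to $A^m$. Put $\psi'=\psi$ in large degrees, where $M$ and $A^m$ agree. For $\omega\in A^m_k$ of lower degree, define by descending induction
$$\psi'(\omega)=-\frac1k\sum_ia_i\,\psi'(w_i\omega).$$
Inductively, $\partial_j\psi'(w_i\omega)=\psi'(w_iw_j\omega)=\partial_i\psi'(w_j\omega)$. Since $\psi'(w_j\omega)$ has degree $k+1$, we get
$$\partial_j\psi'(\omega)=-\frac1k(1+\theta)\psi'(w_j\omega)=\psi'(w_j\omega).$$
So $\psi'$ is $S$-linear. By $(*)$, it agrees with $\psi$ on $M$.

The $\mathbb C[a]$-linear extension $\psi':A^m[a]\to\mathcal Q$ is $\mathcal D$-linear. Hence $\psi'\nabla:A^{m-1}\to\mathcal Q$ is $S$-linear and degree preserving. By (5), it kills a spanning set, so it vanishes in large degrees. By $(*)$, it vanishes identically.

Thus $\psi'$ descends to a map $\Psi:\mathcal M\to\mathcal Q$. The composite $\Psi\varepsilon$ is the quotient map, so $\ker\varepsilon\subset J'$.

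Finally, (6) applied in $\mathcal M$ gives $[A^m_k]\subset\mathbb C[a]\,[A^m_{k+1}]$ for $k\ge1$. This proves the last assertion. ∎

**Proof of Theorem A(1).** By (3), $J\subset\ker\varepsilon$. The relation $\mathcal L_e\tau=s\tau$ gives $(\theta+s)\otimes\tau\in J$.

The forms $\mathcal L_{\boldsymbol\xi}\tau_\alpha$ with $|\boldsymbol\xi|\le\mu$ span. Indeed, suppose a top form vanishes to order exactly $r>0$ at $z$. Since $\Xi$ spans $T_zZ$, its Lie derivative along some $\xi\in\Xi$ vanishes to order exactly $r-1$. Starting from a suitable $\tau_\alpha$, we reach a form that is nonzero at $z$ in at most $\mu$ steps.

Let $M$ be the $S$-span of the $\mathcal L_{\boldsymbol\xi}\tau_\alpha$ with $|\boldsymbol\xi|\le\mu+1$. It contains $A^m_k$ for large $k$, as was used in §1.3. Put
$$\psi(p\,\mathcal L_{\boldsymbol\xi}\tau_\alpha)=p(\partial)D_{\boldsymbol\xi}\otimes\tau_\alpha \pmod J.$$
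This is well defined by the definition of $J$.

The forms $\eta=\iota_\xi\mathcal L_{\boldsymbol\xi}\tau_\alpha$, with $\xi\in\Xi$ and $|\boldsymbol\xi|\le\mu$, span. They satisfy
$$d\eta=\mathcal L_\xi\mathcal L_{\boldsymbol\xi}\tau_\alpha,\qquad dw_i\wedge\eta=\xi_i\,\mathcal L_{\boldsymbol\xi}\tau_\alpha .$$
So (5) holds by the definition of $D_\xi$.

Proposition 3 gives $J=\ker\varepsilon$, which is independent of $\Xi$. By (3), the image of $\varepsilon$ contains the classes of $M$, so $\varepsilon$ is onto. Hence
$$(\mathcal D\otimes T)/J\cong\mathcal M,$$
and the remaining assertions follow from §2. ∎

## 4. Removing the extra solutions

The set $B$ consists exactly of those $b$ for which $\sigma_b$ cuts out a smooth hyperplane section $\mathbb Y_b\subset\mathbb P$. Put $h=c_1(\mathcal O(1))$. The projective bundle formula gives $H^{m-1}(\mathbb P)/hH^{m-3}(\mathbb P)=H_E$. For $b\in B$, the Gysin sequence and weak Lefschetz therefore give
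$$0\to H_E\to H^{m-1}(U_b)\to H^{m-2}(\mathbb Y_b)_{\rm van}\to0.\tag{7}$$

The vanishing cohomology has no nonzero monodromy invariants. Indeed, an invariant is orthogonal to all vanishing cycles by the Picard–Lefschetz formula. These cycles span the vanishing cohomology, on which the intersection form is nondegenerate by hard Lefschetz [V, Chapters 2–3]. So the monodromy invariants of $H^{m-1}(U_b)$ are exactly $H_E$.

**Lemma 4.** *Choose $k_0\ge1$ such that $H^q(\mathbb P,\Omega^p(j))=0$ for all $p$, all $q>0$ and all $j\ge k_0$. Let $c\in F^{p_0}H^{m-1}(\mathbb P)$ with $0\le p_0\le m-1$, and let $k\ge k_0+m-1-p_0$. Then there is $\Theta_c\in A^m_k[a]$ such that $\iota_e\Theta_c/\sigma^k$ represents $c|_{U_a}$ for all $a\in B$.*

*Proof.* For $p_0\le p\le m-1$, put $j_p=k-(m-1-p)\geq k_0$ and
$$\mathcal K^p=\operatorname{Sym}^{j_p}(W^*)\otimes\Omega^p_{\mathbb P}(j_p).$$
Read a local section $\beta$ as the family of forms $\beta/\sigma^{j_p}$. Differentiation along $\mathbb P$ makes $\mathcal K^\bullet$ a complex containing $\Omega_{\mathbb P}^{\ge p_0}$.

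The class $c$ comes from $\mathbb H^{m-1}(\Omega_{\mathbb P}^{\ge p_0})$. The sheaves $\mathcal K^p$ are acyclic, so its image in $\mathbb H^{m-1}(\mathcal K^\bullet)$ is represented by a global section of $\mathcal K^{m-1}$. Write this section as $\iota_e\Theta_c$. Specializing $a$ and restricting to $U_a$ is a map of complexes to $\Omega^\bullet_{U_a}$ that extends the restriction of forms. This proves the claim. ∎

Concretely, $\Theta_c$ is obtained from a Čech–de Rham cocycle for $c$ by solving at most $m-1$ successive Čech coboundary equations.

The next lemma is the known structure of the Radon transform; compare [Br, Sch].

**Lemma 5.** *Let $\mathcal M^\partial$ be the common kernel of the $\partial_i$ on $\mathcal M$. Evaluation at any $b\in B$ identifies $\mathcal M^\partial$ with $H_E$. The submodule $\mathcal C=\mathbb C[a]\mathcal M^\partial$ is isomorphic to $\mathbb C[a]\otimes H_E$, and $\mathcal M/\mathcal C$ is simple.*

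*Proof.* Let $u\in\mathcal M^\partial$. All the functions $\Pi_\Gamma(u)$ are constant, so $b\mapsto u(b)$ is a flat section over $B$. Hence $u(b)\in H_E$.

If $u(b)=0$ at one point of $B$, the same holds on all of $B$. A holonomic module is a vector bundle on a dense open set, so then $gu=0$ for some nonzero $g\in\mathbb C[a]$. Since $\partial^\beta(gu)=(\partial^\beta g)u$, we get $u=0$. So evaluation is injective.

By Lemma 1, $\mathcal M=\mathbb H^{m-1}(\mathcal U,\Omega^\bullet_{\mathcal U/W})$. Pullback of forms therefore gives a map $\kappa:H^{m-1}(X)\to\mathcal M$ with $\kappa(c)(b)=c|_{U_b}$. Its image lies in $\mathcal M^\partial$, since $\partial/\partial a_i$ kills pulled back forms. So evaluation is onto $H_E$, and $\mathcal M^\partial=\operatorname{im}\kappa$.

Now view $\mathcal M$ as a right D-module on $W^*$, with $w_i$ acting as $\partial_i$ and $\partial/\partial w_i$ acting as $a_i$. We use Kashiwara's equivalence: direct image identifies D-modules on a smooth closed subvariety with D-modules supported on it [HTT, Theorem 1.6.1]. Applied to the origin, it shows that the submodule supported at $0$ is $\mathcal C\cong\mathbb C[a]\otimes\mathcal M^\partial$.

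Away from $0$, the sheaf associated with $A^p$ is $\Omega^p_Z$. There $(A^\bullet[a],\nabla)$ is the standard complex $\Omega_Z^\bullet\otimes_{\mathcal O_{W^*}}\mathcal D_{W^*}$ computing the direct image of $\Omega^m_Z$. Since $Z$ is connected, Kashiwara's equivalence shows that $\mathcal M|_{W^*\setminus0}$ is simple. In particular, $\mathcal M\neq\mathcal C$.

Let $\mathcal N\supsetneq\mathcal C$ be a submodule. Then $\mathcal M/\mathcal N$ is supported at $0$. So for $\omega\in A^m_k$, we have $\partial^\beta[\omega]\in\mathcal N$ whenever $|\beta|$ is large. Repeated use of (6) gives $[\omega]\in\mathcal N$. Thus $\mathcal N=\mathcal M$. ∎

For $b\in B$, the Thom isomorphism gives an exact sequence
$$H_{n-s}(Y_b)\xrightarrow{\ \mathrm{tub}\ }H_{m-1}(X\setminus Y_b)\to H_{m-1}(X),\tag{8}$$
where $\operatorname{tub}\gamma$ is the normal $(2s-1)$-sphere bundle over $\gamma$.

**Lemma 6 (Leray's residue formula).** *With a sign depending only on $n$ and $s$,*
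$$\Pi_{\operatorname{tub}\gamma}[\tau]=\pm(2\pi i)^s\int_\gamma R_a(\tau).$$

*Proof.* The pairs $(X,Y_a)$ form a locally trivial family over $B$, so it suffices to check the formula at $a=b$. A Hermitian metric on $E$ gives a section $x\mapsto[\langle\,\cdot\,,\sigma_b(x)\rangle]$ of $U_b\to X\setminus Y_b$.

Near a point of $Y_b$, choose fibre coordinates $t_j$ on $E^*$ and coordinates $(x_1,\dots,x_s,y)$ on $X$ with $\sigma_b=\sum t_jx_j$. If $\tau=f\,dx\wedge dy\wedge dt$, then $R_b(\tau)=f(0,y)\,dy$ and
$$\lambda(\tau)=\pm f\,dy\wedge(s-1)!\,\frac{\sum_j(-1)^{j-1}t_j\,dt_{[j]}\wedge dx}{(\sum_j t_jx_j)^s},$$
where $dt_{[j]}$ omits $dt_j$. Along our section, the factor after $f\,dy$ restricts on each normal sphere to the Cauchy–Fantappiè kernel, whose integral is $\pm(2\pi i)^s$. Integrate over these spheres and let their radius tend to zero. ∎

**Proof of Theorem A(2).** Let $\mathcal N\subset\mathcal M$ be the common kernel of all $\Pi_{\operatorname{tub}\gamma}$, for all $b\in B$. By Lemma 6, $\operatorname{PF}(T)=\varepsilon^{-1}(\mathcal N)$. Tubes bound in $X$, so $\mathcal C\subset\mathcal N$.

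We claim that $\mathcal N\ne\mathcal M$. Every $Y_a$ is nonempty, since otherwise the affine variety $U_a$, of dimension $m-1<2n$, would have $H^{2n}\ne0$. The incidence variety $\{(x,a):x\in Y_a\}$ is a vector bundle over $X$, hence irreducible. For $0\neq\tau\in T$, its nonempty open subsets $\{a\in B\}$ and $\{\tau(x)\ne0\}$ therefore meet. So some $R_a(\tau)$ is a nonzero holomorphic form. By Hodge theory it has a nonzero period, which proves the claim.

Lemma 5 now gives $\mathcal N=\mathcal C$. Hence $\operatorname{PF}(T)/J\cong\mathbb C[a]\otimes H_E$.

By (3), $\varepsilon(P_c)=[\Theta_c]$. Its value at every $b\in B$ is $(-1)^k(k-1)!\,c|_{U_b}$. So it lies in $\mathcal N=\mathbb C[a]\otimes H_E$, and there it is a nonzero multiple of $1\otimes c$. Hence the $P_{c^j}$ generate $\operatorname{PF}(T)/J$. ∎

**Proof of Theorem A(3).** By Corollary 2, the solutions at any $b\in W$ are the $\Pi_\Gamma$ that kill every $\kappa(c)$. Since $\Pi_\Gamma(\kappa(c))=\langle c,\Gamma\rangle$, they correspond to
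$$\ker\big(H_{m-1}(X\setminus Y_b)\to H_{m-1}(X)\big).$$
For $b\in B$, these are exactly the periods, by (8) and Lemma 6. For any $b$, this kernel is the cokernel of $H_m(X)\to H_m(X,X\setminus Y_b)$. Poincaré–Alexander duality identifies that map with $H^{n-s}(X)\to H^{n-s}(Y_b)$. ∎

## 5. Proof of Theorem B

Put $R=\operatorname{Sym}H^0(\mathcal O_X(1))$ and $C_j=H^0(K_X(j))$. By Kodaira vanishing, $K_X$ is $(n+1)$-regular. The standard consequences [E, Chapter 4] are that, for $j\ge n+1$, the sheaf $K_X(j)$ is globally generated and the $R$-module $\bigoplus_{i\ge j}C_i$ is generated by $C_j$ with linear relations.

**Step 1: the $S$-module $A^m$ is generated by $T$ with linear relations.**

Let $N$ be the quotient of $S\otimes T$ by the submodule generated by $\ker(W\otimes T\to A^m_{s+1})$. The decomposition $W=\bigoplus W_j$, with $W_j=H^0(\mathcal O_X(\ell_j))$, makes $N$ an $\mathbb N^s$-graded module. Fix $\mathbf k\ne0$ and put $l=\sum k_j\ell_j$. We must show that $N_{\mathbf k}\to C_{\ell+l}$ is bijective.

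Group $l$ linear forms into $k_j$ products of length $\ell_j$, for $j=1,\dots,s$. This defines a map
$$\Phi:R_1^{\otimes l}\otimes T\to N_{\mathbf k}.$$
It is onto. Indeed, $W_jT=R_{\ell_j}T$ in $C_{\ell+\ell_j}$, so linear relations let us replace the factors from $W_j$ by polynomials, one at a time.

Since $\ell\ge n+2$, the space $T$ is spanned by products $x\nu$ with $x\in R_1$ and $\nu\in C_{\ell-1}$. The linear relations
$$(x'g)\otimes x\nu=(xg)\otimes x'\nu\qquad(x'\in R_1,\ g\in R_{\ell_j-1})$$
exchange $x$ with any one of the $l$ linear forms. These transpositions generate the symmetric group on $l+1$ letters. So $\Phi$ factors through $R_l\otimes T$.

The kernel of the surjection $R_l\otimes T\to C_{\ell+l}$ is spanned by elements $\sum gx_i\otimes\varphi_i$, where $g$ is a monomial, $x_i\in R_1$, and $\sum x_i\varphi_i=0$. The map $\Phi$ sends such an element to a multiple of a linear relation, hence to zero. This proves Step 1.

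**Step 2: $A^{m-1}_s$ spans.**

Fix $z\in Z$. Choose $x_0,\dots,x_n\in R_1$ such that the $y_i=x_i/x_0$ are local coordinates at the image of $z$ in $X$. The sections $t_j=x_0^{\ell_j}\in W_j$ are fibre coordinates there. The fibre of $\Omega^{m-1}_Z$ at $z$ has the basis
$$dt\wedge dy_{[i]},\qquad dy\wedge dt_{[j]}.$$

Each $dt\wedge dy_{[i]}$ has weight $s$ and is regular on all of $Z$. To see this, work where another linear form $x'$ is nonzero, and put $v=x_0/x'$. Then $t_j=v^{\ell_j}t'_j$ and $y_i=y'_i/v$, with $t'_j$ and $y'_i$ regular. In the wedge product, $dv/v$ occurs at most once. So the form is $v^{\ell-n}$ times a regular form.

Next choose $i$ with $t_i(z)\ne0$. A section of $K_X(\ell+\ell_i-\ell_j)$, written locally as $f\,dy$, defines a global form $f\,t_i\,dy\wedge dt_{[j]}$ of weight $s$. By global generation we may take $f$ nonzero at the given point. This proves Step 2.

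**Part 1.** Let $J'$ be generated by the listed operators. The map $\varepsilon$ sends them to $0$ and to $[\nabla\eta]=0$, respectively. The choice $\eta=\iota_e\tau$ gives $(\theta+s)\otimes\tau$. Step 1 defines $\psi$ on $M=A^m$, and (5) holds for every $\eta\in A^{m-1}_s$ by construction. By Step 2 and Proposition 3, $J'=\ker\varepsilon=J$.

**Part 2.** The bundle $\Omega^p_{\mathbb P}(j)$ has a filtration with quotients $\Omega_X^{p-i}\otimes\Omega^i_{\mathbb P/X}(j)$. For $j\ge1$, Bott's formula shows that $\Omega^i_{\mathbb P/X}(j)$ has no higher direct images on $X$, and that its direct image is a direct summand of $E^{\otimes j}$. Our hypothesis therefore allows $k_0=1$ in Lemma 4.

Suppose $F^{n-r}H_E=H_E$. We may assume $r\le n$ and choose the $c^j$ in $F^{n-r}$. Apply Lemma 4 with $p_0=n-r$ and $k=s+r$. Since $A^m_{s+r}=S_rT$, we obtain operators $P_{c^j}$ of order at most $r$. Together with the operators of part 1, they generate $\operatorname{PF}(T)$.

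Conversely, let $P\in\operatorname{PF}(T)$ have order at most $r$, and let $b\in B$. The class $\varepsilon(P)(b)$ is represented by a top form on $\mathbb P$ with a pole of order at most $s+r$ along the smooth divisor $\mathbb Y_b$. By Griffiths and Deligne, a top form with a pole of order $k$ has class in $F^{\dim\mathbb P-k+1}$. So our class lies in $F^{n-r}H^{m-1}(U_b)$.

The injection in (7) is a morphism of mixed Hodge structures, hence strict for $F$. Therefore $\varepsilon(P)$ lies in the $\mathcal D$-submodule $\mathbb C[a]\otimes F^{n-r}H_E$ of $\mathcal C$. Such operators can generate $\operatorname{PF}(T)$ only if $F^{n-r}H_E=H_E$. ∎

**The bound $\ell\ge n+2$ is sharp.** Take $X=\mathbf P^n$, $s=1$ and $\ell=n+1$. Then $J$ is a scalar system, and its solution space at $b\in B$ has finite dimension at least $2$. For a scalar first order system, the quotients of the solutions by a fixed nonzero solution form an algebra. Its solution space therefore has dimension $0$, $1$ or $\infty$.

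## 6. The Calabi–Yau case

**Proof of Theorem C.** By hypothesis, $A^m=S\tau\cong(S/I)(-s)$. By Kodaira vanishing, $K_{\mathbb P}$ is $m$-regular, and hence so is the module $A^m$. Its relations therefore lie in degrees at most $m+1$. So $I$ is generated in degrees at most $n+1$.

Let $J'$ be generated by the listed operators. The forms $\eta=dw_{i_2}\wedge\dots\wedge dw_{i_m}$ span, because $Z$ is embedded in $W^*$. They satisfy $d\eta=0$ and $dw_i\wedge\eta=\Delta_{i\,i_2\dots i_m}\tau$. Thus $J'\subset\ker\varepsilon$, and Proposition 3 applies with $M=A^m$ and $\psi(p\tau)=p(\partial)\otimes\tau$. ∎

**Example without symmetry.** Let $X=\{f=0\}\subset\mathbf P^4$ be a smooth quartic and let $E=\mathcal O(1)$. Write $f_i$ for the partial derivatives of $f$. Then $J$ is generated by
$$f(\partial),\qquad\theta+1,\qquad a_if_j(\partial)-a_jf_i(\partial).$$
The first two operators form the Lian–Yau system, which has infinite rank. The system $J$ has rank $81=21+b_3(X)$. The $60$ topological operators cut its solutions down to the $21$ periods of the K3 hyperplane sections.

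**Topological operators on Grassmannians.** Let $X$ be a Grassmannian and let $E=\mathcal O(\ell)$. View $\sigma$ as a polynomial in a matrix $z$ whose columns span the subspace, and put $Q=z\,(\partial\sigma/\partial z)^t$.

Homogeneity gives $(\partial\sigma/\partial z)^tz=\ell\sigma\cdot\mathrm{Id}$. So $\mathsf p=Q/(\ell\sigma)$ is a projector onto the tautological bundle over $U_a$. By Chern–Weil theory, the forms $\operatorname{tr}(\mathsf p\,(d\mathsf p)^{2j})$ represent nonzero multiples of the components of its Chern character. These components generate $H^*(X)$.

A form $\alpha$ on $U_a$ satisfies $\iota_e(d\sigma\wedge\alpha)=\sigma\alpha$. Hence, up to scalars, the $\Theta_c$ can be chosen among
$$d\sigma\wedge\bigwedge_i\operatorname{tr}\big(Q\,(dQ)^{2j_i}\big),\qquad2\sum_i j_i=n .$$
For Calabi–Yau hypersurfaces in $\operatorname{Gr}(2,4)$, we have $\dim H_E=1$. The single form $d\sigma\wedge\operatorname{tr}(Q\,(dQ)^4)$ then gives the equation missing from the Lian–Yau system.

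## 7. Proof of Theorem D

Let $Z^\circ\subset Z$ be the open set where all $s$ components are nonzero. It is a $(\mathbb C^*)^s$-bundle over $X$ and a single orbit of $G\times(\mathbb C^*)^s$. Let $e_j,\theta_j,\sigma_j$ be the parts of $e,\theta,\sigma$ belonging to $W_j=H^0(L_j)$.

In this section, $A^p$ denotes the span of the regular $p$-forms on $Z^\circ$ with multiweight in $\mathbb Z_{\ge1}^s$. Define $\mathcal M$ and $\varepsilon$ by the same formulas as before. Let $\mathcal Q$ be the quotient of $\mathcal D\otimes T$ by the operators (1). These lie in $\ker\varepsilon$ by (3).

**Step 1: the solutions of $\mathcal M$.** Define $\lambda_j$ by (4), using $e_j,\sigma_j,k_j$. It intertwines $d+d\sigma_j\wedge$ with $-d$, and it anticommutes with $d\sigma_i\wedge$ for $i\ne j$. So $\lambda=\lambda_1\cdots\lambda_s$ satisfies $\lambda\nabla=(-1)^s d\lambda$. It takes values in the relative forms on the affine variety $\{\sigma_1\cdots\sigma_s\ne0\}\subset X\times W$.

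The map $\lambda$ is onto, because a relative form $\beta/(\sigma_1\cdots\sigma_s)^k$ is a constant multiple of $\lambda(d\sigma_1\wedge\dots\wedge d\sigma_s\wedge\beta)$. The elements $\nabla\iota_{e_j}\omega=(k_j+\sigma_j)\omega$ lie in $\ker\lambda$. They reduce any top form to a single multiweight, where $\lambda$ is injective. The proofs of Lemma 1 and Corollary 2 now give
$$\operatorname{Hom}_{\mathcal D}(\mathcal M,\mathcal O_b)\cong H_n\Big(X\setminus\bigcup_j\{b_j=0\}\Big).$$

**Step 2: the multigraded criterion.** In both $\mathcal M$ and $\mathcal Q$, the operator $\theta_j$ acts as $-k_j$. So (6) holds for each block of variables separately.

Read "large degree" as "all $k_j$ large", and use Serre's theorem on $\prod\mathbf P(W_j^*)$. Then $(*)$ still holds. To extend $\psi$, first lower $k_1$ to $1$, then $k_2$, and so on. The formula lowering $k_j$ uses only the $a_i$ of the $j$th block. It is compatible with the $\partial_i$ of that block by the computation in §3, and it commutes with the other $\partial_i$. So Proposition 3 holds in this setting.

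**Step 3: construction of $\psi$.** Take $M=ST$, which spans by homogeneity. We must show that $S\otimes T\to\mathcal Q$ factors through $M$.

Let $\xi^\nu$ be a basis of $\hat{\mathfrak g}$, and suppose that $\sum p_\nu\xi^\nu$ vanishes on $Z$, with $p_\nu\in S$. Then $\sum D_{\xi^\nu}p_\nu(\partial)\in\mathcal D\,I(\partial)$. Since $D_\xi\,p(\partial)=p(\partial)D_\xi+(\xi p)(\partial)$, the element
$$\sum_\nu\big(p_\nu\otimes\mathcal L_{\xi^\nu}\tau+\xi^\nu(p_\nu)\otimes\tau\big)\in S\otimes T\tag{9}$$
maps to zero in $\mathcal Q$. Its image in $M$ is $d\iota_{\sum p_\nu\xi^\nu}\tau=0$. Let $M'$ be the quotient of $(S/I)\otimes T$ by the submodule generated by all elements (9). It is graded, and it maps to both $M$ and $\mathcal Q$.

Fix $z\in Z^\circ$. By transitivity, the stabilizers form a subbundle of $\hat{\mathfrak g}\times Z^\circ$. As $Z\cup\{0\}$ is affine, every element of the stabilizer $\hat{\mathfrak g}_z$ equals $\sum p_\nu(z)\xi^\nu$ for some relation as above. By (9), a nonzero linear form on the fibre of $M'$ at $z$ is therefore a common eigenvector of $\hat{\mathfrak g}_z$ in $T^*$.

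This stabilizer projects onto a parabolic subalgebra of $\mathfrak g$, and $\mathbb C^s$ acts on $T$ by scalars. By Borel–Weil, $T^*$ is irreducible, so such an eigenvector is unique up to scale. Thus $M'$ is locally cyclic on $Z^\circ$. It surjects there onto the line bundle $\Omega^m_{Z^\circ}$, so $M'\to M$ is an isomorphism on $Z^\circ$.

The kernel of $M'\to M$ therefore vanishes in large degrees. By $(*)$, it maps to zero in $\mathcal Q$. This defines $\psi$.

Finally, the forms $\iota_{\xi^\nu}\tau$ span on $Z^\circ$, and for them (5) is exactly the symmetry equation in (1). Proposition 3 gives $\mathcal Q\cong\mathcal M$, and Step 1 finishes the proof. ∎
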